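\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Rc}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\bD}{\bar D}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{#1}}}
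\numberwithin{equation}{section}

\begin{document}
\title{Small-noise expansion of the Schr\"odinger problem for sticky-reflecting Brownian motion with boundary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second term in the short-time expansion of the entropic cost of sticky-reflecting Brownian motion with fast boundary diffusion, in every smooth bounded domain and for arbitrary marginals.
The formula of Adams, Dirr, Peletier and Zimmer, which links large deviations to Wasserstein gradient flows, turns out to be false for this process.
It must be corrected by an explicit exchange cost: the relative entropy of the flux of mass between the interior and the boundary, with respect to a Poisson intensity proportional to the stickiness.
The corrected expansion holds both pointwise and in the sense of $\Gamma$-convergence.
\end{abstract}

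%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take $N\gg1$ independent Brownian particles with initial distribution $\rho_0$.
The probability of observing the distribution $\rho_1$ at time $\eps$ decays like $\exp(-N\I_\eps(\rho_0,\rho_1))$, and as $\eps\to0$
\begin{equation}\label{eq:ADPZ}
\I_\eps(\rho_0,\rho_1)=\frac1{2\eps}W^2(\rho_0,\rho_1)+\frac12H(\rho_1)-\frac12H(\rho_0)+o(1),
\end{equation}
where $W$ is the Euclidean Wasserstein distance and $H$ is the entropy.
The leading term comes from Schilder's theorem \cite{L12}.
The next one was found by Adams, Dirr, Peletier and Zimmer \cite{ADPZ}, and \eqref{eq:ADPZ} was then established as a $\Gamma$-expansion in \cite{DLR} on the line and in \cite{EMR} in every dimension.
It is of interest for at least three reasons.
\begin{enumerate}
\item
The right-hand side is the functional of Jordan, Kinderlehrer and Otto \cite{JKO}.
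Thus \eqref{eq:ADPZ} derives both the metric and the driving energy of the heat flow from the particle system.
\item
Up to the constant $H(\rho_0)$, the left-hand side is the value of the Schr\"odinger problem \cite{L14}.
Its expansion measures the bias of entropic regularization, and the second term governs the selection among optimal plans.
See \cite{CT} for higher orders, \cite{NPPT} for smooth non-degenerate costs, and \cite{NZ} for Monge's cost.
\item
The leading term only sees the intrinsic distance.
Any other feature of the diffusion has to be looked for at the next order.
\end{enumerate}

We study this question for Sticky-reflecting Brownian Motion with boundary diffusion (SBM) in a domain $D$ with boundary $\G$.
This process spends positive time on $\G$, diffuses along it with diffusivity $a$, and is pushed back inside at a rate set by a parameter $\theta$.
In half-spaces, Casteras, Monsaingeon and Nenna \cite{CMN} proved a Schilder theorem for SBM, with \eqref{eq:ADPZ} as one of their motivations.
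They found that for $a>1$ the intrinsic distance $d_a$ is not Euclidean, because geodesics use the boundary as a fast lane.
This gives a new transport distance $W_a$, which does not depend on $\theta$.
Gradient structures for the associated Fokker--Planck equation are discussed in \cite{CMS,BMRvR}.
None of the known approaches to the second term applies here.
The one in \cite{EMR} needs displacement semiconvexity of the entropy, which fails for SBM (see \cite{BMRvR}), and the one in \cite{NPPT} needs a smooth cost with invertible mixed Hessian, which $d_a^2$ is not.

We prove that for every $a>1$, every smooth bounded domain, and all marginals of finite entropy,
$$
\boxed{\I_\eps(\rho_0,\rho_1)-\frac1{2\eps}W_a^2(\rho_0,\rho_1)\ \xrightarrow[\eps\to0]{}\ \frac12H(\rho_1)-\frac12H(\rho_0)+\frac12\min_\eta\Ent(J_\eta|K_\eta).}
$$
The minimum is over optimal dynamical plans $\eta$.
The measure $J_\eta$ records when and where particles arrive on $\G$ or leave it, and $K_\eta$ is the mass on $\G$, weighted by $2\theta\sqrt{1-1/a}$ times its speed.
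The new term is usually present: in a convex domain, for marginals that do not charge $\G$, formula \eqref{eq:ADPZ} holds with $W_a$ in place of $W$ \emph{if and only if} $W_a(\rho_0,\rho_1)=W(\rho_0,\rho_1)$.
The new term can also be infinite, and in that case we only show that the divergence is at most logarithmic.
We do not treat the regime $a\le1$, in which the distance does not feel the boundary diffusion.

\medskip
Section~\ref{sec:setting} introduces the process and its entropic cost.
Section~\ref{sec:geo} describes the geodesics and states the main result, Theorem~\ref{theo:main}.
Section~\ref{sec:heur} explains informally where the new term comes from.
The lower bound is proved in Section~\ref{sec:lower}.
Section~\ref{sec:kernel} contains a heat kernel estimate, which is used for the upper bound in Section~\ref{sec:upper}.
Section~\ref{sec:ex} shows that the new term can be zero, positive and finite, or infinite.

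%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sticky diffusion and its entropic cost}\label{sec:setting}

Let $D\subset\R^d$, $d\ge2$, be bounded, open and connected, with $C^\infty$ boundary $\G$, surface measure $\sigma$ and \emph{inner} unit normal $\nu$.
We write $y(x)=\dist(x,\G)$, and $\Pi(x)$ for the nearest point of $\G$ when $x\in\R^d$ is close to $\G$.
We fix $a>1$ and $\theta>0$, and set
$$
b\coloneqq\sqrt{1-1/a},\qquad \mu\coloneqq\rd x+\frac1{2\theta}\sigma,\qquad H(\rho)\coloneqq H(\rho|\mu).
$$
For $x\in D$ let $|q|_x=|q|$ and $\nabla_af=\nabla f$.
For $x\in\G$ let $|q|_x=|q|/\sqrt a$ and $\nabla_af=a\nabla_\G f$.
The letters $c,C$ denote positive constants that may change from line to line.

SBM is the $\mu$-reversible diffusion on $\bD$ with Dirichlet form $\frac12\int|\nabla_af|_x^2\,\rd\mu$, defined for $f\in H^1(D)$ with trace in $H^1(\G)$, see \cite{GV,CMN}.
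Its generator is
$$
\Q f=\tfrac12\Delta f\ \text{ in }D,\qquad \Q f=\tfrac a2\Delta_\G f+\theta\partial_\nu f\ \text{ on }\G.
$$
Let $P_t$ be the semigroup and $p_t$ its kernel with respect to $\mu$.
Elliptic regularity, applied in turn on $\G$ and in $D$, embeds the domain of $\Q^k$ in $H^{2k}(D)$.
Hence $p$ is smooth on $(0,\infty)\times\bD^2$ and $|\nabla p_t|\le Ct^{-C}$ for $t\le1$.
Since $p_t(x,x)\ge1/\mu(\bD)$, we get $p_t(x,\cdot)\ge c$ within distance $ct^C$ of $x$.
Moreover $p_t$ dominates the Dirichlet heat kernel of $D$, which is at least $c\,(y(x)y(x'))^Ce^{-C|x-x'|^2/t}$ for $t\le1$ (by a Harnack chain; see \cite{Z} for the sharp form).
The Chapman--Kolmogorov equation then gives the rough bound
\begin{equation}\label{eq:rough}
p_t(x,x')\ge c\,t^Ce^{-C|x-x'|^2/t},\qquad x,x'\in\bD,\quad 0<t\le1.
\end{equation}

For probability measures $\rho,\rho'$ on $\bD$, the large deviation rate is
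\begin{equation}\label{eq:I}
\I_T(\rho,\rho')\coloneqq\min_\pi H\big(\pi\,\big|\,p_T\,\rho\otimes\mu\big)=\sup_{\Phi\in C(\bD)}\Big\{\int\Phi\,\rd\rho'-\int\log P_Te^\Phi\,\rd\rho\Big\},
\end{equation}
where $\pi$ runs over the couplings of $\rho,\rho'$ and the second equality is the minimax theorem.
The Schr\"odinger cost
$$
\Sc_T(\rho,\rho')\coloneqq\min_\pi H\big(\pi\,\big|\,p_T\,\mu\otimes\mu\big)=H(\rho)+\I_T(\rho,\rho')
$$
is symmetric in $\rho,\rho'$.
By \eqref{eq:I}, $\I_T$ is jointly convex and
\begin{equation}\label{eq:tri}
\I_{T+T'}(\rho,\rho'')\le\I_T(\rho,\rho')+\I_{T'}(\rho',\rho''),\qquad
\I_T(\rho,\rho')\le H(\rho')-\iint\log p_T\,\rd\rho\,\rd\rho'.
\end{equation}
The second inequality is an equality if $\rho$ is a Dirac mass.

A \emph{flow} on $[t_1,t_2]$ is a weakly continuous curve of probability measures with $\rho_t=f_t\mu$ for $t_1<t<t_2$, together with a flux $j_t$, tangent on $\G$, such that $\partial_t\rho_t+\dive(j_t\mu)=0$ in $\R^d$.
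We require $f_t$ to be Lipschitz on $\bD$, so its interior and boundary values must match.
Put
$$
\mathfrak c^\pm\coloneqq\frac{|j\pm\frac\eps2\nabla_af|_x^2}{2\eps f},\qquad
\mathfrak c^0\coloneqq\frac{\mathfrak c^++\mathfrak c^-}2=\frac{|j|_x^2}{2\eps f}+\frac{\eps|\nabla_af|_x^2}{8f}.
$$
We call the two parts of $\mathfrak c^0$ the kinetic term and the Fisher term.
The following Benamou--Brenier type statements are well known in other settings \cite{GLR,GT}, and the usual proof works here.

\begin{lem}\label{lem:BB}
\begin{enumerate}[(i)]
\item
Every flow with $\rho_{t_2}\ll\mu$ satisfies $\I_{\eps(t_2-t_1)}(\rho_{t_1},\rho_{t_2})\le\iint\mathfrak c^+\rd\mu\,\rd t$.
By time reversal, $\I_{\eps(t_2-t_1)}(\rho_{t_2},\rho_{t_1})\le\iint\mathfrak c^-\rd\mu\,\rd t$ if $\rho_{t_1}\ll\mu$.
\item
Let $\rho_0,\rho_1$ have finite entropy and let $(f_t\mu)_{t\in[0,1]}$ be their entropic interpolation.
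There is a probability measure $\eta^\eps$ on $H^1$ paths, with time marginals $f_t\mu$, such that
$$
\Sc_\eps(\rho_0,\rho_1)=\frac{H(\rho_0)+H(\rho_1)}2+\frac1{2\eps}\int\!\!\int_0^1|\dot\om_t|^2_{\om_t}\rd t\,\rd\eta^\eps+\frac\eps8\iint\frac{|\nabla_af_t|_x^2}{f_t}\rd\mu\,\rd t.
$$
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $\rho_{t_2}\ll\mu$, it is enough in \eqref{eq:I} to take $e^\Phi=P_hg$ with $h>0$ and $g>0$ continuous.
Then $\Phi_t=\log P_{\eps(t_2-t)}e^\Phi$ is smooth and solves $\partial_t\Phi_t+\eps\Q\Phi_t+\frac\eps2|\nabla_a\Phi_t|_x^2=0$.
Therefore
$$
\frac{\rd}{\rd t}\int\Phi_t\,\rd\rho_t=\int\Big(\big\langle j+\tfrac\eps2\nabla_af,\nabla_a\Phi_t\big\rangle_x-\tfrac\eps2f|\nabla_a\Phi_t|_x^2\Big)\rd\mu\le\int\mathfrak c^+\rd\mu.
$$

(ii) Since $p_\eps$ is bounded above and below, the optimal coupling is $F(x)G(x')p_\eps\,\mu\otimes\mu$, with $F,G$ comparable to the densities of $\rho_0,\rho_1$ \cite{L14}.
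The entropic interpolation is $f_t=F_tG_t$, where $F_t=P_{\eps t}F$ and $G_t=P_{\eps(1-t)}G$.
It is a flow with $j=\frac\eps2f\nabla_a\log(G_t/F_t)$, and a direct computation gives
$$
\frac12\frac{\rd}{\rd t}\int\log\frac{G_t}{F_t}\,\rd\rho_t=\frac\eps4\int\big(|\nabla_a\log F_t|_x^2+|\nabla_a\log G_t|_x^2\big)\rd\rho_t=\int\mathfrak c^0\rd\mu.
$$
We integrate over $(0,1)$.
The limits at the endpoints are justified by Jensen's inequality $G_t\log G_t\le P_{\eps(1-t)}(G\log G)$ and its analogue for $F$.
The left-hand side gives $\Sc_\eps-\frac12(H(\rho_0)+H(\rho_1))$.
The superposition principle \cite[Theorem 8.2.1]{AGS} provides $\eta^\eps$, concentrated on integral curves of $j/f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geodesics and the exchange cost}\label{sec:geo}

For paths $\om:[0,1]\to\bD$ we set, as in \cite{CMN,BMRvR},
$$
\A(\om)\coloneqq\frac12\int_0^1|\dot\om_t|^2_{\om_t}\rd t,\qquad \frac12d_a^2(x,x')\coloneqq\min\{\A(\om):\om_0=x,\ \om_1=x'\}.
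$$
The Lagrangian is lower semicontinuous, and convex and coercive in the velocity, so minimizers exist.
These \emph{geodesics} $\g$ have constant speed $s=s(\g)=d_a(\g_0,\g_1)$.
The components of $\{t:\g_t\in D\}$ are called \emph{segments}, and those of $\{t:\g_t\in\G\}$ are called \emph{arcs}.
The common boundary of these two sets, relative to $[0,1]$, is the set $\Sw(\g)$ of \emph{switches}.
In particular $0\in\Sw(\g)$ if $\g$ starts on $\G$ and leaves it at once.
The next lemma extends the half-space description in \cite[Section 6]{CMN}.

\begin{lem}\label{lem:geo}
Every geodesic of speed $s>0$ has the following properties.
\begin{enumerate}[(i)]
\item
It has at most $C$ segments.
They are straight and meet $\G$ transversally.
A segment with both ends on $\G$ (a \emph{chord}) lasts a time at least $c$.
\item
Every arc other than $\{0\}$ and $\{1\}$ has positive length and follows a Riemannian geodesic $\beta:\R\to\G$ with $|\dot\beta|=\sqrt a\,s$.
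At a switch $t\in(0,1)$, the adjacent segment has velocity
\begin{equation}\label{eq:snell}
v=\dot\beta_t/a\pm bs\,\nu(\beta_t).
\end{equation}
\item
An arc $[t_-,t_+]\subset(0,1)$ satisfies $t_+-t_-\ge c\min(t_-,1-t_+)$.
\item
On a segment with ends $t_1<t_2$ we have $y(\g_t)\ge cs\min(t-t_1,t_2-t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varrho=|x-x'|$ be small.
An almost straight path, and a path that goes through $\G$, give respectively
\begin{equation}\label{eq:short}
d_a(x,x')\le(1+C\varrho)\varrho,\qquad d_a(x,x')\le y(x)+y(x')+\big(1+C\varrho+Cy(x)\big)\frac\varrho{\sqrt a}.
\end{equation}
Segments are straight by local minimality.
As $a>1$, the second inequality excludes short chords and tangential contacts.
This gives (i), since $s$ is bounded.
Applied to $\g_{t-h},\g_{t+h}$, whose heights add up to at most $2y(\g_t)+C(sh)^2$, it also gives (iv).

By the first inequality two segments cannot meet at a corner on $\G$, so no arc reduces to a point of $(0,1)$.
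Arcs minimize length in $\G$.
By transversality we can vary a contact point along $\G$, and the first variation is \eqref{eq:snell}.

For (iii), put $L=s(t_+-t_-)$ and $\varrho=c_1s\min(t_-,1-t_+)$ with $c_1$ small, and assume $L\le\varrho$.
Both adjacent segments are longer than $\varrho$.
By \eqref{eq:snell}, the points at distance $\varrho$ before and after the arc are at Euclidean distance at most $2\varrho/\sqrt a+CL$ from each other.
Hence $2\varrho+L\le(1+C\varrho)(2\varrho/\sqrt a+CL)$, and $L\ge c\varrho$.
\end{proof}

Let $W_a$ be the quadratic Wasserstein distance built on $d_a$.
An \emph{optimal plan} from $\rho_0$ to $\rho_1$ is a probability measure $\eta$ on paths with these end marginals and $\int\A\,\rd\eta=\frac12W_a^2(\rho_0,\rho_1)$.
It defines two finite measures on $[0,1]\times\G$:
$$
\int g\,\rd J_\eta\coloneqq\int\sum_{t\in\Sw(\g)}g(t,\g_t)\,\rd\eta,\qquad
\int g\,\rd K_\eta\coloneqq2\theta b\int s(\g)\int_{\{t:\,\g_t\in\G\}}g(t,\g_t)\,\rd t\,\rd\eta.
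$$
Let $\Ent(J|K)=\int(h\log h-h+1)\rd K$ if $J=hK$, and $\Ent(J|K)=+\infty$ if $J\not\ll K$.
The \emph{exchange cost} is
$$
\X(\rho_0,\rho_1)\coloneqq\inf\Big\{\tfrac12\Ent(J_\eta|K_\eta):\ \eta\text{ optimal from }\rho_0\text{ to }\rho_1\Big\}\in[0,+\infty].
$$

\begin{theo}\label{theo:main}
For all probability measures $\rho_0,\rho_1$ on $\bD$,
\begin{equation}\label{eq:main}
\boxed{\lim_{\eps\to0}\Big[\Sc_\eps(\rho_0,\rho_1)-\frac1{2\eps}W_a^2(\rho_0,\rho_1)\Big]=\frac{H(\rho_0)+H(\rho_1)}2+\X(\rho_0,\rho_1).}
\end{equation}
If the bracket is evaluated at $\rho_i^\eps\rightharpoonup\rho_i$, its lower limit is at least the right-hand side.
Hence \eqref{eq:main} is also a $\Gamma$-limit, in both marginals or in one with the other fixed.

If both entropies are finite, the bracket is $O(|\log\eps|)$ and the infimum defining $\X$ is attained.
If moreover $\X<\infty$, every limit point of the entropic interpolations is the curve of time marginals of a minimizing plan.
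\end{theo}

The proof will use some properties of optimal plans.
A function of the path is called a \emph{countably Lipschitz} function of another one if the set of paths can be covered by countably many pieces on which the dependence is Lipschitz.

\begin{lem}\label{lem:plan}
Let $\eta$ be an optimal plan with time marginals $\rho_t$, and let $0<t<1$.
\begin{enumerate}[(i)]
\item
If $\g,\tilde\g\in\supp\eta$ and $\g_t=\tilde\g_t\in\G$, the two arcs containing $t$ follow the same parametrized geodesic $\beta$ (constant if $s=0$).
\item
For $\g\in\supp\eta$ with $t\notin\Sw(\g)$, the velocity $\dot\g_t$ is a countably Lipschitz function of $\g_t$.
For fixed $h>0$ it is Lipschitz on the paths that stay on $\G$ during $[t-h,t+h]$.
\item
If $\rho_0\ll\mu$ and $J_\eta\ll K_\eta$, then $\rho_t\ll\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Exchanging the two paths after time $t$ preserves the total action.
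By cyclical monotonicity the new paths are geodesics.
By Lemma~\ref{lem:geo}(ii), each one-sided velocity of a geodesic at time $t$ determines $\dot\beta_t$, and the claim follows.

(ii) The restrictions of the paths to $[t-h,t+h]$ are again $d_a^2$-monotone.
If they stay on $\G$, or in a ball contained in $D$, they are therefore monotone for the squared Riemannian distance of $\G$, or of $\R^d$.
Mather's shortening lemma \cite[Corollary 8.2]{V} states that two such minimizing geodesics satisfy $\sup_{[t-h,t+h]}|\g-\tilde\g|\le C|\g_t-\tilde\g_t|$.

(iii) Since $J_\eta\ll K_\eta$, any given time is almost surely not a switch.
We use the fact that countably Lipschitz maps between manifolds of equal dimension send null sets to null sets.

Suppose first that $\rho_{t'}|_\G\ll\sigma$ for all $t'<t$, so that $J_\eta\ll\rd t\otimes\sigma$ before time $t$.
A path with $\g_t\in D$ comes in a straight line either from $\g_0\in D$ or from a switch $(t_i,\g_{t_i})$.
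By (ii) and transversality these are countably Lipschitz functions of $\g_t$.
Their laws are absolutely continuous, so $\rho_t|_D\ll\rd x$.

Next, let $2c_0$ bound the duration of chords from below, and suppose that $\rho_{t'}|_D\ll\rd x$ for all $t'\le(t-c_0)_+$.
Consider a path with $\g_t\in\G$.
If its arc starts at time $0$, then $\g_0$ is countably Lipschitz in $\g_t$.
If it starts at $t_->0$, the previous segment contains a rational time $t'\le(t-c_0)_+$, and $\g_{t'}$ is countably Lipschitz in $(t_-,\g_t)$ by \eqref{eq:snell}.
Hence $\rho_t|_\G\ll\sigma$.
Alternating the two implications finitely many times proves the claim.
\end{proof}

Property (i) makes the exchange cost one-dimensional.
Suppose that $0$ and $1$ are almost surely not switches.
Weighting each arc of each path by $\eta$ gives a finite measure on arcs.
We disintegrate it with respect to $\beta$ as $\int\mathfrak a_\beta\,\mathsf P(\rd\beta)$, with $\mathfrak a_\beta$ a probability measure.
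Let $J_\beta$ be the mean counting measure, under $\mathfrak a_\beta$, of the ends of the arc that are switches, and let $K_\beta=2\theta bs\,\mathfrak a_\beta(t\in\text{arc})\,\rd t$.
The map $(\beta,t)\mapsto(t,\beta_t)$ sends $\mathsf P\otimes J_\beta$ to $J_\eta$ and $\mathsf P\otimes K_\beta$ to $K_\eta$.
By (i) it is injective on a set that carries both measures, so
\begin{equation}\label{eq:disint}
\Ent(J_\eta|K_\eta)=\int\Ent(J_\beta|K_\beta)\,\mathsf P(\rd\beta).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heuristics and technical difficulties}\label{sec:heur}

This section is informal and is not used in the proofs.
By Lemma~\ref{lem:BB}, formula \eqref{eq:ADPZ} would hold if the Fisher term were negligible.
Along a $W_a$-geodesic, however, the density $f_0$ on $\G$ has no reason to agree with the trace $f_\infty$ of the interior density.
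A boundary layer must connect the two values.

By \eqref{eq:snell}, particles reach or leave $\G$ with normal speed $n=bs$.
The normal flux $nf_\infty$ is constant across the layer, so where the density is $f$ the normal speed is $nf_\infty/f$ instead of $n$.
In the variable $u=y/\eps$, the excess kinetic energy and the Fisher term add up to
$$
\int_0^\infty\Big(\frac{n^2(f-f_\infty)^2}{2f}+\frac{f'^2}{8f}\Big)\rd u\ \ge\ \frac n2\Big|\int_{f_0}^{f_\infty}\frac{f-f_\infty}f\,\rd f\Big|=\frac n2\Big(f_\infty\log\frac{f_\infty}{f_0}-f_\infty+f_0\Big).
$$
Since $J=nf_\infty\,\rd t\,\rd\sigma$ and $K=nf_0\,\rd t\,\rd\sigma$, this is the density of $\frac12\Ent(J|K)$.
Equality holds for
\begin{equation}\label{eq:profile}
f(u)=f_\infty(1-e^{-2nu})+f_0e^{-2nu}.
\end{equation}
Cell problems of this type, at constant flux, are familiar from diffusion-to-reaction limits \cite{AMPSV,HPS}.
One can also see the mass of $K$ in the explicit half-space kernel of \cite[Section 5]{CMN}.
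There the exponent $|\eps\theta L+x_1+y_1|^2/2\eps(1-L)$ contains the order-one term $\theta nL$, where $L$ is the time spent on $\G$ and $n=(x_1+y_1)/(1-L)$.

There are two difficulties in making this rigorous.
\begin{enumerate}
\item
Kantorovich potentials are only Lipschitz, while the layer has to be resolved at scale $\eps$.
For the lower bound we therefore work path by path, and compare each path with a copy in which the layer has been flattened onto $\G$.
\item
Without a curvature bound we cannot regularize geodesics by the heat flow as in \cite{EMR}.
We use instead the fact that \eqref{eq:profile} is \emph{linear} in $(f_0,f_\infty)$.
Each geodesic can be replaced by an explicit packet, built independently of the others, and the sum of the packets has the optimal profile.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}\label{sec:lower}

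Let $\rho_i^\eps\rightharpoonup\rho_i$ along a sequence $\eps\to0$ on which $\Sc_\eps-W_a^2/2\eps$ is bounded above.
Let $\eta^\eps$ be given by Lemma~\ref{lem:BB}(ii), and put
$$
\Delta_\eps\coloneqq\Sc_\eps(\rho_0^\eps,\rho_1^\eps)-\frac1{2\eps}W_a^2(\rho_0^\eps,\rho_1^\eps)-\frac{H(\rho_0^\eps)+H(\rho_1^\eps)}2.
$$
By that lemma $\Delta_\eps\ge0$, so $\Delta_\eps$ and both entropies are bounded.
Also $\int\A\,\rd\eta^\eps\le\frac12W_a^2(\rho_0^\eps,\rho_1^\eps)+\eps\Delta_\eps$.
Hence $(\eta^\eps)$ is tight for the uniform topology and its limit points are optimal plans.

\begin{theo}\label{theo:lower}
If $\eta^\eps\rightharpoonup\eta$, then $\liminf\Delta_\eps\ge\frac12\Ent(J_\eta|K_\eta)$.
\end{theo}

\begin{proof}
\step{Step 1: reduction to single paths.}
Choose equi-Lipschitz Kantorovich potentials $\varphi_0^\eps$, so that
$$
\frac12W_a^2(\rho_0^\eps,\rho_1^\eps)=\int\varphi_1^\eps\rd\rho_1^\eps-\int\varphi_0^\eps\rd\rho_0^\eps,\qquad
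\varphi^\eps_t(x)\coloneqq\min_{x'}\Big\{\varphi_0^\eps(x')+\frac{d_a^2(x',x)}{2t}\Big\}.
$$
We may assume that $\varphi_0^\eps\to\varphi_0^0$ uniformly, and we use the superscript $0$ for the objects built on this limit.
Let $s^\eps(t,x)\le C$ be the least value of $d_a(x',x)/t$ among the minimizers $x'$, and let
$$
e^\eps(\om)\coloneqq\A(\om)-\varphi_1^\eps(\om_1)+\varphi_0^\eps(\om_0)\ge0.
$$
Then $\int e^\eps\rd\eta^\eps\le\eps\Delta_\eps$, so $\eta$ is concentrated on the compact set of \emph{calibrated} geodesics $\{e^0=0\}$.

Limits of minimizers are minimizers.
Hence $s^0$ is lower semicontinuous, and $\liminf s^\eps(t_\eps,x_\eps)\ge s^0(t,x)$ if $(t_\eps,x_\eps)\to(t,x)$ with $t>0$.
If $\g$ is calibrated and $0<t<1$, a geodesic from any minimizer $x'$ to $\g_t$, followed by $\g|_{[t,1]}$, is again calibrated and so has constant speed.
Therefore
\begin{equation}\label{eq:speed}
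s^\eps(t_\eps,x_\eps)\to s^0(t,\g_t)=s(\g)\qquad\text{if }(t_\eps,x_\eps)\to(t,\g_t).
\end{equation}
As in the metric Hopf--Lax calculus \cite{AGS2}, freezing the minimizer shows that along any $H^1$ path $\tilde\om$ one has $\frac{\rd}{\rd t}\varphi^\eps_t(\tilde\om_t)\le\tilde s|\dot{\tilde\om}|_{\tilde\om}-\tilde s^2/2$ a.e., where $\tilde s=s^\eps(t,\tilde\om_t)$.
If $\tilde\om$ and $\om$ have the same endpoints, it follows that
\begin{equation}\label{eq:excess}
e^\eps(\om)\ge\int_0^1\Big(\frac12|\dot\om|_\om^2+\frac12\tilde s^2-\tilde s\,|\dot{\tilde\om}|_{\tilde\om}\Big)\rd t.
\end{equation}

We now linearize the Fisher term.
Let $m(t,z,u)$ be bounded, Lipschitz in $u$, and zero for large $u$.
We evaluate it at $z=\Pi(x)$, $u=y(x)/\eps$.
In $D$ we have $\frac{\eps|\nabla f|^2}{8f}\ge\frac12m\,\nabla y\cdot\nabla f-\frac{m^2f}{2\eps}$.
Integrating by parts, we obtain
\begin{equation}\label{eq:Lambda}
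\Delta_\eps\ge\int\Lambda_\eps\,\rd\eta^\eps,\qquad\Lambda_\eps(\om)\coloneqq\frac{e^\eps(\om)}\eps+\int_0^1\mathcal V(t,\om_t)\,\rd t,
\end{equation}
where $\mathcal V=-\frac1{2\eps}(\partial_um+m^2)-\frac12m\,\Delta y$ in $D$ and $\mathcal V=-\theta m(t,z,0)$ on $\G$.

\step{Step 2: no switch occurs at times $0$ and $1$.}
For $0<h<1$ take $m=\frac12\1_{t\le h}\big(\frac1{u+h}-\frac1{1+h}\big)_+$.
For small $\eps$ we have $\eps\mathcal V\ge\frac1{10}(u+h)^{-2}$ when $t\le h$ and $0<u<1$.
Write $\dot y=\frac\rd{\rd t}y(\om_t)$.
With $\tilde\om=\om$, the integrand in \eqref{eq:excess} is at least $\frac12(|\dot y|-C)_+^2$, and
$$
\frac12(|\dot y|-C)_+^2+\frac1{10(u+h)^2}\ge\frac{c\,|\dot y|}{u+h}\qquad(0<u<1).
$$
Hence $\Lambda_\eps\ge-\theta/2$ for all paths, and $\Lambda_\eps\ge c\log(1/h)-\theta/2$ for those that start on $\G$ and reach height $\eps$ by time $h$.

The set $\{y(\om_0)<\delta<\max_{[0,h]}y(\om_t)\}$ is open, and the entropy bound gives $\rho_0^\eps(0<y<\delta)\le C/|\log\delta|$.
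Letting $\eps\to0$ and then $\delta\to0$, we find
$$
\liminf\Delta_\eps\ge c\log(1/h)\,J_\eta(\{0\}\times\G)-\theta/2.
$$
As $h$ is arbitrary, $J_\eta(\{0\}\times\G)=0$.
The same argument applies at time $1$.
Thus $J_\eta$ and $K_\eta$ are carried by
$$
\Sigma\coloneqq\{(t,\g_t)\in O:\g\text{ calibrated}\},\qquad O\coloneqq\{(t,z)\in(0,1)\times\G:s^0(t,z)>0\}.
$$
The set $O$ is open, $\Sigma$ is closed in $O$, and $s^0$ is continuous on $\Sigma$.

\step{Step 3: choice of $m$.}
Fix $g\in C_c(O)$ and put $\kappa=\frac14e^{-2\|g\|_\infty}$.
Let $n$ be a positive continuous function on $[0,1]\times\G$, equal to $bs^0$ on $\Sigma\cap\supp g$.
Multiplying $g$ by a cutoff, without changing it on $\Sigma$, we may assume that $(bs^0)^2>(1-\kappa)n^2$ on $\supp g$.
Set
$$
F=e^g+(1-e^g)e^{-2nu},\qquad m_\infty=\frac{\partial_uF}{2F}=n\Big(\frac{e^g}F-1\Big).
$$
Then
\begin{equation}\label{eq:riccati}
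n^2-\partial_um_\infty-m_\infty^2=(n+m_\infty)^2\ge4\kappa n^2,\qquad\int_0^\infty m_\infty\,\rd u=\frac g2,\qquad m_\infty|_{u=0}=n(e^g-1).
\end{equation}
Let $m=\chi(u/R)\,m_\infty$.
Here and later $\chi$ is a smooth nonincreasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.
The cutoff changes $\partial_um+m^2$ by $O(e^{-cR})$.
So for $R$ large and $\eps$ small,
$$
U^\eps(t,z,u)\coloneqq b^2s^\eps(t,z)^2-\partial_um-m^2\ge0\qquad\text{everywhere.}
$$

\step{Step 4: flattening the layer.}
Let $I\Subset(0,1)$ be an open interval with $\supp g\subset I\times\G$, and let $\zeta\in C_c^\infty((0,1);[0,1])$ equal $1$ on $I$.
Put $B(t,x)=\zeta(t)\chi(y/y_0)\nabla y$ for a small fixed $y_0$, and
$$
\tilde\om_t\coloneqq\om_t-\min\big(y(\om_t),R\eps\big)\,B(t,\om_t).
$$
This path stays in $\bD$.
Let $\mathcal L$ be the set of times when $0<y(\om_t)<R\eps$.
We bound the integrand of \eqref{eq:excess} from below, a.e.\ in each of four cases.
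\begin{itemize}
\item
If $\om_t\in\G$, then $\dot{\tilde\om}=\dot\om$ and the integrand is nonnegative.
\item
If $t\in\mathcal L\cap I$, then $\tilde\om=\Pi(\om)$ and $|\dot{\tilde\om}|_{\tilde\om}\le(1+C\eps)|\dot\om_{\rm tan}|/\sqrt a$.
Minimizing over the tangential velocity $\dot\om_{\rm tan}$ gives the bound $\frac12(\dot y^2+b^2\tilde s^2)-C\eps$.
After adding $\eps\mathcal V$ we get at least $|\dot y|\sqrt{U^\eps}-C\eps$.
\item
If $t\in\mathcal L\setminus I$, then $\mathcal V=0$ and $|\dot{\tilde\om}|\le|\dot\om|+C\eps(1+|\dot\om|)$.
The integrand is at least $-C\eps(1+|\dot\om|)$.
\item
If $y(\om_t)\ge R\eps$, then $\mathcal V=0$ and the integrand is at least $\frac12(|\dot\om|^2-|\dot{\tilde\om}|^2)$.
\end{itemize}
Altogether,
\begin{multline}\label{eq:pathwise}
\Lambda_\eps(\om)\ge\frac1\eps\int_{\mathcal L\cap I}|\dot y|\sqrt{U^\eps}\,\rd t+R\int_{\{y\ge R\eps\}}\dot\om\cdot\frac{\rd}{\rd t}B(t,\om_t)\,\rd t-\theta\int_{\{\om_t\in\G\}}m(t,\om_t,0)\,\rd t\\
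-C\int_{\mathcal L}(1+|\dot\om|)\,\rd t-C\eps(1+\A(\om)).
\end{multline}
In particular $\Lambda_\eps\ge-C(1+e^\eps)$, which is uniformly integrable because $\int e^\eps\rd\eta^\eps\to0$.

\step{Step 5: passage to the limit.}
By Skorokhod's theorem and Fatou's lemma, it suffices to bound $\liminf\Lambda_\eps(\om^\eps)$ when $\om^\eps\to\g$ uniformly and $e^\eps(\om^\eps)\to0$.
Then $\g$ is calibrated and $\A(\om^\eps)\to\A(\g)$.
If $\g$ is constant, its graph avoids $\supp g$, and \eqref{eq:pathwise} gives $\liminf\Lambda_\eps\ge0$.

Assume $s=s(\g)>0$, and let $Z=\{t:\g_t\in\G\}$.
In
$$
2\A(\om^\eps)=\frac1a\int_Z|\dot\om^\eps|^2+b^2\int_{Z\cap\{\om^\eps\in D\}}|\dot\om^\eps|^2+\int_{Z^c}|\dot\om^\eps|^2_{\om^\eps}
$$
the first and third terms are lower semicontinuous along the sequence.
So they converge, and the second one tends to $0$.
It follows that $\dot\om^\eps\to\dot\g$ in $L^2$ and $\1_\G(\om^\eps)\to\1_Z$ in measure.

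Consequently the last line of \eqref{eq:pathwise} tends to $0$, and the third term tends to $-\theta bs\int_Z(e^g-1)\rd t$.
Segments have constant velocity, so by \eqref{eq:snell} the second term tends to $-Rbs\sum_{t\in\Sw(\g)}\zeta(t)$.
Finally, for each switch $t\in I$, the path $\om^\eps$ crosses the whole layer within an interval that shrinks to $t$.
By \eqref{eq:speed} and \eqref{eq:riccati}, this crossing contributes to the lower limit of the first term at least
$$
\int_0^R\sqrt{b^2s^2-\partial_um-m^2}\,(t,\g_t,u)\,\rd u=Rbs+\tfrac12g(t,\g_t)+O(e^{-cR}).
$$
We integrate in $\g$, let $I\uparrow(0,1)$, and then let $R\to\infty$.
This gives
$$
\liminf\Delta_\eps\ge\frac12\Big(\int g\,\rd J_\eta-\int(e^g-1)\,\rd K_\eta\Big).
$$
The supremum over $g\in C_c(O)$ is $\frac12\Ent(J_\eta|K_\eta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transition kernel in smooth domains}\label{sec:kernel}

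For the upper bound we will have to transport a small amount of mass along very degenerate geodesics.
This requires a Gaussian lower bound with the exact exponent and only a polynomial loss.

\begin{prop}\label{prop:kernel}
For all $x,x'\in\bD$ and $0<\eps\le1$,
$$
\boxed{p_\eps(x,x')\ge c\,\eps^C\exp\Big(-\frac{d_a^2(x,x')}{2\eps}\Big).}
$$
\end{prop}

We first describe how to match traces.
For $R\ge2$ and $\ell>0$ let
\begin{equation}\label{eq:EM}
E(u)\coloneqq\chi(u/R)^2e^{-2u},\qquad M_\ell(y)\coloneqq\exp\Big(-2\theta\int_y^\infty E(y'/\ell)\,\rd y'\Big).
\end{equation}
Note that $E'^2\le CE$.
The function $M_\ell$ is the distribution function of a height $Y\in[0,R\ell]$, with an atom $M_\ell(0)=1-O(\ell)$ at $0$ and density $2\theta E(y/\ell)M_\ell(y)$.
If $Z$ is independent of $Y$ and has a smooth density on $\G$, then $Z+Y\nu(Z)$ has a Lipschitz density with respect to $\mu$, because $M_\ell'(0)=2\theta M_\ell(0)$.
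Along a geodesic $\beta$ of $\G$ we denote by $\mathsf e_t:\R^{d-1}\to T_{\beta_t}\G$ a parallel orthonormal frame.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
We may assume that $\eps$ is small.
Let $\g$ be a geodesic from $x$ to $x'$ with speed $s$.
Put $h(t)=\dist(t,\Sw(\g)\cup\{0,1\})$ and $t_*=\eps/s^2$.
If $\{h>t_*\}$ is empty, then $s^2\le C\eps$ and \eqref{eq:rough} suffices.

Otherwise let $\delta_t=c_1\sqrt{\eps h(t)}$.
Let $\xi$ be a symmetric random vector in the unit ball (of $\R^d$ or $\R^{d-1}$) whose density is the square of a test function.
On each component of $\{h>t_*\}$ consider the flow given by the law of
$$
\g_t+\delta_t\xi\quad\text{on a segment},\qquad Z_t+Y\nu(Z_t),\ \ Z_t=\Pi(\g_t+\delta_t\mathsf e_t\xi)\quad\text{on an arc},
$$
where $Y$ is independent with distribution function $M_\eps$ (and $R=2$).
On these components $\delta_t\le c_1sh(t)$, so for small $c_1$ the first flow stays inside $D$ by Lemma~\ref{lem:geo}(iv).

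Since $\xi$ is symmetric and $\PP(Y>0)\le C\eps$, the kinetic term is at most $s^2/2\eps+C/h$.
The Fisher term is at most $C\eps(\delta_t^{-2}+\eps^{-1})\le C/h$.
The cross term in $\mathfrak c^+$ is $-\frac12$ times the mean divergence of the velocity field, which is also $O(1/h)$.
By Lemma~\ref{lem:BB}(i), these flows together cost at most $s^2/2\eps+C|\log\eps|$.

Each of the at most $C$ remaining gaps lasts between $t_*$ and $Ct_*$.
The laws at its two ends are supported within distance $Cst_*=C\sqrt{\eps t_*}$ of each other, and those produced by the flows have densities at most $\eps^{-C}$.
By \eqref{eq:rough} and \eqref{eq:tri}, each gap before the last one costs at most $C|\log\eps|$.
So if $\rho$ is the law at the start $t$ of the last gap,
$$
H(\rho)-\int\log p_{\eps t}(x,\cdot)\,\rd\rho=\I_{\eps t}(\delta_x,\rho)\le\frac{s^2}{2\eps}+C|\log\eps|.
$$
By Jensen's inequality, $\log p_\eps(x,x')\ge\int\log\big[p_{\eps t}(x,\cdot)\,p_{\eps(1-t)}(\cdot,x')\big]\rd\rho-H(\rho)$.
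A last use of \eqref{eq:rough} concludes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound}\label{sec:upper}

\begin{theo}\label{theo:upper}
If $\rho_0,\rho_1$ have finite entropy and $\eta$ is an optimal plan between them, then
$$
\limsup_{\eps\to0}\Big[\Sc_\eps(\rho_0,\rho_1)-\frac1{2\eps}W_a^2(\rho_0,\rho_1)\Big]\le\frac{H(\rho_0)+H(\rho_1)}2+\frac12\Ent(J_\eta|K_\eta).
$$
\end{theo}

We may assume that $\Ent(J_\eta|K_\eta)<\infty$.
Fix $R\ge2$ in \eqref{eq:EM} and $0<\tau<\frac18$, and write $\bar t=\min(t,1-t)$.
Constants may depend on $R$, but not on $\tau,\eps$ or the geodesic.
The symbol $o(1)$ refers to $\eps\to0$ at fixed $\tau$ and $R$, uniformly in the geodesic.

We measure the degeneracy of $\g$ by $\lambda=\lambda(\g)$, the least of the following numbers: $\frac12$; the heights of the endpoints that lie in $D$; and, if $\g$ has switches, $s(\g)$ and all $\bar t$ with $t\in\Sw(\g)$.
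By Lemma~\ref{lem:plan}(i) the speed on $\G$ is a function of $(t,z)$.
We have $(s\bar t)^{-1/2}\in L^1(K_\eta)$ and $y^{-1/2}\in L^1(D)$, so the entropy inequality gives
\begin{equation}\label{eq:loglambda}
\int\log(1/\lambda)\,\rd\eta<\infty.
\end{equation}
Call $\g$ \emph{regular} if $\lambda(\g)\ge\eps^{1/100}$.
By \eqref{eq:loglambda} the other paths have total mass $o(1/|\log\eps|)$.

\subsection*{Construction of the packets}
To each regular $\g$ we attach a flow $(f^\g,j^\g)$ from $\delta_{\g_0}$ to $\delta_{\g_1}$, depending measurably on $\g$.
The scales are
\begin{gather*}
r=\eps^{2/5},\qquad\delta_t=\sqrt{\eps\min(\bar t,\tau)},\qquad n=b\max(s,\eps^{1/100}),\\
\ell=\eps/n,\qquad\ell_t=\ell\,\min\big(1,\eps^{-1/4}\,\bar t\,\big)^{1/2}.
\end{gather*}
Note that $n=bs$ if $\g$ has a switch.
The \emph{window} of a switch $t_i$ is $\{|t-t_i|\le3r/n\}$.
By Lemma~\ref{lem:geo}, switches are at distance at least $c\lambda\gg r/n$ from each other and from $\{0,1\}$.

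Let $\xi=(\xi^1,\xi')$ be a standard Gaussian vector in $\R\times\R^{d-1}$.
We write $O_\xi(x)$ for a quantity bounded by $C(1+|\xi|)^Cx$.
Define $w_t=(w_t^1,w_t')$ by applying the map $x\mapsto\delta_tx(1+\delta_t^2|x|^2/r^2)^{-1/2}$ to each block of $\xi$.
The two blocks of $w_t$ are independent, symmetric, and bounded by $r$.
Their densities are smooth, with logarithmic gradient $O_\xi(1/\delta_t)$.
Also $|\dot w_t|\le|w_t|/\bar t$, and $\dot w_t=0$ for $\bar t>\tau$.

\medskip\noindent\emph{(a) Along an arc $[t_-,t_+]$ and its windows.}
Put $t_\pm^*=t_\pm\pm3r/n$, and randomize the switches as $T_\pm=t_\pm+w^1_{t^*_\pm}/n$.
Let $g_\pm$ be the density of $T_\pm$.
If $t_\pm$ is not a switch, set $T_\pm=\pm\infty$ and $g_\pm=0$.
The height of the packet is
$$
Y_t\coloneqq\max\Big(Y^0_t,\ \vartheta^{-1}\big(\dist(t,[T_-,T_+])\big)\Big),\qquad\vartheta(y)\coloneqq\frac1n\int_0^y\big(1-E(y'/\ell)\big)\rd y',
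$$
where $Y^0_t$ is the quantile function of $M\coloneqq M_{\ell_t}$, evaluated at an independent uniform variable.
Thus $\PP(Y_t\le y)=Mm$, where
$$
m(t,y)\coloneqq\PP\big(T_--\vartheta(y)\le t\le T_++\vartheta(y)\big).
$$
The height has density $F=\partial_y(Mm)$ and flux $Q=-\partial_t(Mm)$.
Setting
$$
q(t,y)\coloneqq g_-(t+\vartheta(y))+g_+(t-\vartheta(y)),\qquad k(t,y)\coloneqq2\theta n\,m(t,y),
$$
and evaluating $E$ at $u=y/\ell$, we have for $\bar t\ge\eps^{1/4}$
\begin{equation}\label{eq:FQ}
F=\frac Mn\big[q(1-E)+kE\big],\qquad|Q|=Mq.
\end{equation}
This is the profile \eqref{eq:profile}.
The position of the packet is
$$
X_t\coloneqq Z(t',t)+Y_t\,\nu\big(Z(t',t)\big),\qquad Z(t',t)\coloneqq\Pi\big(\beta_{t'}+\sqrt a\,\mathsf e_{t'}w_t'\big),
$$
where $t'=t\mp b^2(Y_t-R\ell)_+/n$ in the window of $t_\pm$, and $t'=t$ elsewhere.
Above height $R\ell$ the clock $t'$ runs at rate $1-b^2=1/a$, in agreement with \eqref{eq:snell}.
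The traces match, because $F(t,0)=2\theta\,\PP(Y_t=0)$.

Let $G_t\sigma$ be the law of $Z_t\coloneqq Z(t,t)$ and let $V_t$ be its velocity field.
They depend on $\g$ only through $\beta$.
In the \emph{layer} $\{0<y<R\ell\}$, in the coordinates $(z,y)$ and with respect to $\sigma\otimes\rd y$, the packet has density $FG$, normal flux $QG$ and tangential flux $FGV$.
The mass $L(t)=\int_0^{R\ell}F\,\rd y$ of the layer satisfies
\begin{equation}\label{eq:L}
\frac{n^2L(t)}\eps\le Cn+\int_0^Rq(t,\ell u)\,\rd u,\qquad\int\frac{L(t)}{\bar t}\,\rd t=o(1).
\end{equation}

\medskip\noindent\emph{(b) Along a segment, outside the windows.}
At the outer end $t^*$ of the window of a switch $t_i$, the height is $3r\mp w^1_{t^*}+\ell\int E\ge2r$.
By \eqref{eq:snell} we have $X_{t^*}=\g_{t^*}+N_i(w_{t^*})$, where $N_i$ has bounded derivatives of all orders and
$$
N_i(w)=A_iw+O(r^2),\qquad DN_i=A_i+O(r).
$$
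For instance $A_iw=\sqrt a\,\mathsf e_{t_i}w'-w^1(\nu-b^2\dot\beta_{t_i}/n)$ if $t_i=t_+$.
The matrices $A_i$ do not depend on $\eps$ and lie in a fixed compact set of invertible matrices.
Changing the sign of $w^1$ does not change the law, so we may assume $\det A_i>0$.
On the segment we put
$$
X_t\coloneqq\g_t+A_tw_t+\sum_i\chi_i(t)\big(N_i(w_t)-A_iw_t\big),
$$
the sum being over its ends that are switches.
Here $A_t$ is a path in a fixed compact subset of $GL^+_d$ and the $\chi_i$ are cutoffs.
They are independent of $\eps$, and their derivatives are at most $C$ over the duration of the segment.
We choose them so that $X_t=\g_t+N_i(w_t)$ on the quarter of the segment next to a switch $t_i$, and $X_t=\g_t+w_t$ on the half next to an end $0$ or $1$.

This part of the packet stays above the layer.
Indeed $|X_t-\g_t|\le Cr$, while $y(\g_t)\ge c\min(\lambda,s\dist(t,\Sw(\g)))$ by Lemma~\ref{lem:geo}(iv).
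This leaves only the times with $s|t-t_i|\le Cr$, and there the height increases with $|t-t_i|$ at rate at least $n/2$.

The laws in (a) and (b) agree at the times $t^*$, so together they define a flow.
Its \emph{outer part} is its restriction to $\G\cup\{y\ge R\ell\}$.
Let $v$ stand for $\dot\beta_t$ if $X_t\in\G$, and for the velocity of the relevant segment otherwise.
The formulas above give, on the outer part,
\begin{equation}\label{eq:outer}
\nabla_a\log f^\g(X_t)=O_\xi(1/\delta_t),\qquad
\dot X_t-v=O_\xi(\delta_t/\bar t)+O(r)\1_{\rm windows}.
\end{equation}
(We used $r^2\le\delta_t$ for $\bar t\ge\lambda/3$. For $\bar t<\lambda/3$ the outer part is simply $\g_t+w_t$ or $Z_t$.)

\medskip\noindent\emph{(c) Correction of the tangential flux.}
So far the layer moves along $\G$ with velocity $V$, whereas \eqref{eq:snell} asks for $V/a$.
Call a time in (a) \emph{good} if $\bar t>\tau$ and it is either outside the windows or satisfies $n|t-t_i|\le\delta_t|\log\eps|$ for a switch $t_i$.
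At good times put $B(t,y)=\int_y^{R\ell}F\,\rd y'$ and add to the flux
$$
-b^2FGV\ \text{(tangential) and }\ b^2B\,\partial_tG\ \text{(normal) in the layer},\qquad b^2L\,GV\sigma\ \text{on }\G.
$$
Since $\partial_tG+\dive_\G(GV)=0$, this vector measure is divergence free.
This completes the definition of $(f^\g,j^\g)$.

At good times, Gaussian tail estimates and $\ell|\log\eps|\ll\delta_t$ show that $q$ and $m$ vary by at most a constant factor across the layer, and that $q\le Cnm|\log\eps|/\delta_t$.
Hence $B\le C\frac\ell n(q+kE)$ and $\int B^2/F\,\rd y\le C\frac{\ell^3}n(k+q|\log\eps|)$.
We also have $\int(\partial_tG)^2/G\,\rd\sigma\le C/\eps\tau$.
Therefore
\begin{equation}\label{eq:fix}
\int_{\rm good}\iint\frac{(B\partial_tG)^2}{FG}\,\rd\sigma\,\rd y\,\rd t=o(\eps),\qquad
\int_{\rm good}\frac{L^2}{m(t,0)}\,\rd t\le\frac{C\ell^2|\log\eps|}{n\sqrt{\eps\tau}}=o(\eps).
\end{equation}

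\subsection*{Cost of the superposition}
We call \emph{cost} the integral of $\mathfrak c^+$ over $(0,\tau)$, of $\mathfrak c^0$ over $(\tau,1-\tau)$, and of $\mathfrak c^-$ over $(1-\tau,1)$.
The integrands are convex and $1$-homogeneous in $(f,j,\nabla_af)$.
So the cost of $\int_{\rm regular}(f^\g,j^\g)\,\rd\eta$ is at most
\begin{equation}\label{eq:split}
\int_{\rm regular}\mathrm{Out}(\g)\,\rd\eta+\mathrm{Fish}+\mathrm{Lay}.
\end{equation}
Here $\mathrm{Out}(\g)$ is the cost of the outer part of one packet, without the Fisher term on $(\tau,1-\tau)$.
The quantity $\mathrm{Fish}$ is that Fisher term for the sum of all the outer parts, and $\mathrm{Lay}$ is the cost of the sum of all the layers.
We will add to the first term, and subtract from the third, the integral of
$$
\Rc(\g)\coloneqq\sum_{\rm arcs}\frac1\eps\iint_{0<y<R\ell}\Big(nMq+\frac12\Big(\frac{s^2}a-n^2\Big)F\Big)\rd y\,\rd t,
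$$
which is bounded by \eqref{eq:L}.

\begin{lem}\label{lem:out}
For regular $\g$,
$\ \mathrm{Out}(\g)+\Rc(\g)\le\dfrac{s^2}{2\eps}+C\log\Big(1+\dfrac\tau\lambda\Big)+o(1)$.
\end{lem}
\begin{proof}
Let $t_0=\min(\lambda/3,\tau)$, and set $L=0$ at the times covered by (b).
We treat the times near $0$; those near $1$ are symmetric.

\step{Step 1: times $t<t_0$.}
Let $\mathsf p_t$ be the density of $w_t$.
Since $\dot\delta_t=\eps/2\delta_t$, the Gaussian terms cancel in
$$
\dot w_t+\tfrac\eps2\nabla\log\mathsf p_t(w_t)=O_\xi(\dot\delta_t\delta_t^2/r^2)=O_\xi(\delta_t),
$$
and this expression is odd in $\xi$.
On an arc, the map $w'\mapsto\Pi(\beta_t+\sqrt a\,\mathsf e_tw')$ pulls $|\cdot|_x$ back to the Euclidean norm up to a factor $1+O(|w'|)$.
So on both segments and arcs, the vector $\dot X_t+\frac\eps2\nabla_a\log f^\g(X_t)$ is the sum of $v$, an odd term $O_\xi(\delta_t)$, and a term $O_\xi(\eps)$.
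The outer part therefore costs at most $(1-L)s^2/2\eps+C$ per unit time.

\step{Step 2: kinetic energy on $[t_0,1-t_0]$.}
We first ignore the correction (c).
On $\G$, symmetry gives $\EE|\dot Z_t|^2/2a=s^2/2+O(\delta_t^2+\dot\delta_t^2)$.
For a segment with velocity $v$, extended to a line $\hat\g$, we use
$$
\tfrac12|\dot X|^2=\tfrac12s^2+\tfrac12|\dot X-v|^2+\frac{\rd}{\rd t}\,v\cdot(X_t-\hat\g_t)
$$
for as long as $X$ is above the layer.
By \eqref{eq:outer}, the middle term and the error on $\G$ contribute at most
$$
C\eps\tau+C\int_{\bar t\ge\lambda/3}\frac{\delta_t^2}{\bar t^{\,2}}\,\rd t+\frac{Cr^3}n\le C\eps\log(1+\tau/\lambda)+o(\eps).
$$
The last term integrates to end values, and those at $t_0$ and $1-t_0$ have mean zero.
The packet leaves the layer at time $t=T_++\vartheta(R\ell)$, at the point $Z_t+R\ell\,\nu(Z_t)$.
Now $T_+$ is independent of $Z$, we have $\EE Z_t=\beta_t+O(\delta_t^2)$ for fixed $t$, and $v\cdot\dot\beta_{t_+}=|v|^2$ by \eqref{eq:snell}.
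Hence at that time
$$
\EE\,v\cdot(X_t-\hat\g_t)=R\ell n+O(\eps\tau)+o(\eps).
$$
At an entrance the sign is reversed.
Since $\ell n=\eps$, the kinetic energy is at most
$$
\int_{t_0}^{1-t_0}(1-L)\frac{s^2}2\,\rd t-R\eps\,\#\Sw(\g)+C\eps\log(1+\tau/\lambda)+o(\eps).
$$
In the energy on $\G$, the correction (c) replaces the mass $m_0=\PP(Y_t=0)$ by $(m_0+b^2L)^2/m_0$.
By \eqref{eq:fix} this adds at most $b^2s^2\int L\,\rd t+o(\eps)$.

\step{Step 3: the other terms of $\mathfrak c^+$ on $(t_0,\tau)$.}
These are present only if $\lambda<3\tau$.
By \eqref{eq:outer} the Fisher term is $O(1/t)$.
The part $\frac12\int(j/f-v)\cdot\nabla f$ of the cross term is $O(1/t)+O(r/\delta_t)\1_{\rm windows}$, and the window term has time integral $o(1)$.
It remains to bound $\int v\cdot\nabla f$, with $v$ constant in space.
On $\G$ it is $O(1)$ by integration by parts.
On $\{y>R\ell\}$ it is at most $CsF(t,R\ell)\le Cq(t,R\ell)$, whose time integral is bounded.
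The total is at most $C+C\log(3\tau/\lambda)\le C\log(1+\tau/\lambda)$.

\medskip
Finally, $\eps\Rc\le R\eps\,\#\Sw(\g)+\frac12(s^2/a-n^2)\int L\,\rd t$.
When we add everything, the terms in $\#\Sw(\g)$ cancel, and $\int L\,\rd t$ has the coefficient $\frac12(b^2s^2-n^2)\le0$.
\end{proof}

\begin{lem}\label{lem:fish}
$\mathrm{Fish}\to0$ as $\eps\to0$.
\end{lem}
\begin{proof}
Fix $t\in(\tau,1-\tau)$ and let $\delta=\sqrt{\eps\tau}$.
Let $f$ and $\mathbf g$ be the integrals in $\g$ of the outer parts of $f^\g$ and of $\delta\nabla_af^\g$.
By \eqref{eq:outer} and Jensen's inequality, $\mathbf g/f$ is bounded in $L^4(f\mu)$, uniformly in $t$ and $\eps$.
By interpolation and dominated convergence, it suffices to show that $\mathbf g\to0$ in $L^1(\mu)$.

For almost every $\g$, the time $t$ lies outside the windows once $\eps$ is small.
If $\g_t\in D$, then $\delta\nabla f^\g$ differs by a term vanishing in $L^1$ from $\delta^{-d}\phi_{A_t}((\cdot-\g_t)/\delta)$, where $\phi_A$ is the gradient of the density of $A\xi$.
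The matrix $A_t$ does not depend on $\eps$, and $\phi_A\in L^1$ is continuous in $A$.
Up to an arbitrarily small error we may thus assume that $A_t$ takes finitely many values.
By Lemma~\ref{lem:plan}(iii) we are left with finitely many convolutions of a fixed $L^1$ function with a kernel $\delta^{-d}\phi_A(\cdot/\delta)$ of integral zero.
These tend to $0$ in $L^1$.
The same argument applies on $\G$ in local charts.
\end{proof}

We identify the measures $J_\beta,K_\beta$ in \eqref{eq:disint} with their densities, and define
$$
\psi(u;q,k)\coloneqq\frac{(q-k)^2\big(\frac12E^2+\frac18E'^2\big)}{q(1-E)+kE},\qquad
\Psi(t)\coloneqq\int\!\!\int_0^R\psi\big(u;J_\beta(t),K_\beta(t)\big)\,\rd u\,\mathsf P(\rd\beta).
$$
If $E$ were exactly $e^{-2u}$, the change of variable $u\mapsto E$ would give $\int_0^\infty\psi\,\rd u=\frac12(q\log\frac qk-q+k)$.
The cutoff acts only on $u\ge R/2$, where $\psi\le C_0(q+k)e^{-2u}$ with $C_0$ independent of $R$.
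Hence, by \eqref{eq:disint},
\begin{equation}\label{eq:Psi}
\int_0^1\Psi\,\rd t<\infty,\qquad\limsup_{R\to\infty}\int_0^1\Psi\,\rd t\le\frac12\Ent(J_\eta|K_\eta).
\end{equation}

\begin{lem}\label{lem:lay}
$\displaystyle\limsup_{\tau\to0}\,\limsup_{\eps\to0}\Big(\mathrm{Lay}-\int_{\rm regular}\Rc\,\rd\eta\Big)\le\int_0^1\Psi\,\rd t$.
\end{lem}
\begin{proof}
\step{Step 1: negligible terms.}
For $\bar t<\eps^{1/4}$ we have $m=1$ and $|Q|\le C|\dot\ell_t|E(y/\ell_t)$.
The layer of one packet then costs at most $C(n+\ell_t/\bar t+\ell_t\dot\ell_t^2/\eps+\eps/\ell_t)$ per unit time, which integrates to $o(1)$.

At the other times, \eqref{eq:FQ} gives
$$
\eps\,\partial_yF=M(k-q)E'+\eps\,O\Big(F+\frac{|\partial_yq|(1-E)}n\Big).
$$
The remainder has Fisher cost at most $C\int L/\min(\bar t,\tau)\,\rd t+C\ell/(n\min(\lambda,\tau))$, which is $o(1)$ by \eqref{eq:L}.
The same bound holds for the tangential gradient, and for the derivative of the Jacobian of the coordinates $(z,y)$.
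The normal part of the correction costs $o(1)$ by \eqref{eq:fix}.
By convexity and Minkowski's inequality, all these terms can be dropped from the superposition, provided that the remaining cost is bounded.
We show below that it is.

\step{Step 2: reduction to one dimension.}
At good times the tangential velocity in the layer is $V/a$, and it costs $Ls^2/2a\eps$ up to an error with integral $o(1)$.
This is one of the terms of $\Rc$.
The other times with $\bar t>\tau$ have measure $o(1)$ and carry a mass $o(1)$ of $q$, so they contribute $o(1)$ by \eqref{eq:L}.
Again by \eqref{eq:L}, the times $\bar t<\tau$ contribute at most $C(\tau+J_\eta(\bar t<2\tau))+o(1)$ to the total tangential cost and to $\int\Rc\,\rd\eta$, in absolute value.

For the normal components we add up the arcs that share the same $\beta$, and then use convexity in $\beta$.
These arcs have the same $n,\ell,M$ and $G$.
Let $q_\beta,k_\beta,m_\beta$ be the integrals of $q,k,m$ over the regular paths, with respect to $\mathfrak a_\beta$.
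By \eqref{eq:FQ}, the normal part of $\int\mathfrak c^0\rd\mu$ for this family is at most
$$
\int_0^RM\,\frac{\frac12q_\beta^2+\frac18(k_\beta-q_\beta)^2E'^2}{q_\beta(1-E)+k_\beta E}\,\rd u
=\int_0^RM\Big(\psi(u;q_\beta,k_\beta)+q_\beta-\frac{q_\beta(1-E)+k_\beta E}2\Big)\rd u.
$$
The last two terms are exactly the remaining terms of $\Rc$.
Since $\mathfrak c^\pm\le2\mathfrak c^0$ and $M\le1$, we obtain
\begin{multline}\label{eq:lay}
\mathrm{Lay}-\int_{\rm regular}\Rc\,\rd\eta\le\int_0^R\!\!\iint(1+\1_{\bar t<\tau})\,\psi(u;q_\beta,k_\beta)\,\rd t\,\rd\mathsf P\,\rd u\\
+C\big(\tau+J_\eta(\bar t<2\tau)\big)+o(1).
\end{multline}

\step{Step 3: convergence.}
Fix $u>0$ and write $\vartheta=\vartheta(\ell u)$.
The measure $q_\beta\,\rd t$ counts the finite ends of the random intervals $[T_--\vartheta,T_++\vartheta]$, and $m_\beta(t)$ is the mass of those intervals that contain $t$.
For fixed $\xi^1$, the maps $t_\pm\mapsto T_\pm\pm\vartheta$ are uniformly close to the identity on $\{\bar t\ge\eps^{1/100}\}$, with derivative $1+o(1)$.
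Hence $(q_\beta,k_\beta)\to(J_\beta,K_\beta)$ in $L^1(\mathsf P\otimes\rd t)$.
As $\psi(u;\cdot,\cdot)$ is continuous and $1$-homogeneous, the inner double integral in \eqref{eq:lay} converges.

To integrate in $u$ we use $\psi\le C\big(q+k+q\min(1/u,q/k)\big)$.
The inner integral is thus at most $C+C\int_0^{1/u}\Theta(x)\,\rd x$, where
$$
\Theta(x)\coloneqq\sup_{\eps,u}\iint q_\beta\1_{\{q_\beta>xk_\beta\}}\,\rd t\,\rd\mathsf P\le C.
$$
This bound is integrable in $u$ if $\int_1^\infty\Theta(x)\frac{\rd x}x<\infty$.
If $q_\beta>xk_\beta$, one of the following three cases occurs.
\begin{itemize}
\item
$q_\beta>x^{1/3}$.
By Jensen's inequality and the bound on the derivatives of the maps above, this case contributes at most $C\iint(J_\beta-cx^{1/3})_+$.
This is integrable against $\rd x/x$, because $K_\beta\le C$ and \eqref{eq:disint} give $\iint J_\beta\log_+J_\beta<\infty$.
\item
$2\theta n<x^{-1/3}$.
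This case contributes at most $C\eta(\lambda\le Cx^{-1/3})$, which is integrable by \eqref{eq:loglambda}.
\item
$m_\beta<l^2$, where $l=x^{-1/6}$.
Intervals shorter than $l$ contribute at most $C\eta(\lambda\le Cl)$, by Lemma~\ref{lem:geo}(iii).
For the others, cut $[0,1]$ into blocks of length at most $l$.
Among the intervals whose left ends lie in one block, each contains the left ends of all those that start later.
So those with $m_\beta<l^2$ at their left end have mass at most $l^2$ per block.
Right ends are treated in the same way, and the total is at most $Cl$.
Both contributions are integrable.
\end{itemize}
By dominated convergence, the triple integral in \eqref{eq:lay} tends to $\int(1+\1_{\bar t<\tau})\Psi\,\rd t$.
It remains to let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
For $t\in\{\tau,1-\tau\}$ let $\rho_t^\g=f_t^\g\mu$ if $\g$ is regular.
Otherwise let $\rho_t^\g$ be the normalized restriction of $\mu$ to the ball of centre $\g_t$ and radius $\eps$.
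Put $\rho=\int\rho_\tau^\g\,\rd\eta$ and $\rho'=\int\rho^\g_{1-\tau}\,\rd\eta$, which have bounded densities.
By \eqref{eq:tri} and the symmetry of $\Sc$,
\begin{multline}\label{eq:glue}
\Sc_\eps(\rho_0,\rho_1)\le H(\rho_0)+H(\rho_1)-\frac{H(\rho)+H(\rho')}2\\
+\I_{\eps\tau}(\rho_0,\rho)+\I_{\eps\tau}(\rho_1,\rho')+\frac{\I_{\eps(1-2\tau)}(\rho,\rho')+\I_{\eps(1-2\tau)}(\rho',\rho)}2.
\end{multline}
We estimate the second line by convexity.
By Proposition~\ref{prop:kernel} and \eqref{eq:tri}, an irregular path contributes at most $s^2/2\eps+C_\tau|\log\eps|$, and these paths have mass $o(1/|\log\eps|)$.
By Lemma~\ref{lem:BB}(i), the regular paths contribute at most \eqref{eq:split}.
Moreover $\int\log(1+\tau/\lambda)\,\rd\eta\to0$ as $\tau\to0$, by \eqref{eq:loglambda}.
Lemmas~\ref{lem:out}, \ref{lem:fish} and \ref{lem:lay} thus bound the second line by
$$
\frac1{2\eps}W_a^2(\rho_0,\rho_1)+\int_0^1\Psi\,\rd t,
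$$
up to an error that vanishes as $\eps\to0$ and then $\tau\to0$.
In the same limit $\rho\rightharpoonup\rho_0$ and $\rho'\rightharpoonup\rho_1$.
By lower semicontinuity of $H$, the entropy terms in \eqref{eq:glue} have upper limit at most $\frac12(H(\rho_0)+H(\rho_1))$.
We conclude by letting $R\to\infty$ in \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Theorem~\ref{theo:lower} and the lower semicontinuity of $H$ give the lower bound for varying marginals, and Theorem~\ref{theo:upper} gives the upper bound.
If the limit is finite, Theorem~\ref{theo:lower} applied to fixed marginals shows that every limit point of $(\eta^\eps)$ is a minimizing plan.
If $\X=+\infty$, every optimal plan is minimizing.
Finally, treating all paths as irregular in \eqref{eq:glue} gives the bound $O(|\log\eps|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
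\section{Study of the exchange cost}\label{sec:ex}

By Theorem~\ref{theo:main}, the classical formula \eqref{eq:ADPZ} holds for SBM exactly when $\X=0$.

\begin{prop}\label{prop:ex}
Let $\rho_0,\rho_1$ have finite entropy.
\begin{enumerate}[(i)]
\item
If $\rho_0(\G)=0$, then $\X=0$ if and only if some optimal plan is concentrated on paths that avoid $\G$.
If in addition $D$ is convex and $\rho_1(\G)=0$, this is equivalent to $W_a(\rho_0,\rho_1)=W(\rho_0,\rho_1)$.
\item
If $D$ is a ball and $\rho_0,\rho_1$ have bounded densities with compact support in $D$, then $\X<\infty$.
\item
If $D$ is a ball, $a>\pi^2/4$, and $\rho_0,\rho_1$ are carried by $\G$, then
$$
\X=\frac{\theta\sqrt{a-1}}a\int d_\G(x,x')\,\rd\pi_\G,
$$
where $\pi_\G$ is the optimal coupling for the squared spherical distance $d_\G^2$.
\item
If $D$ is a ball and $\rho_0,\rho_1$ are radial with $\rho_0(\G)\ne\rho_1(\G)$, then $\X=+\infty$.
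\end{enumerate}
\end{prop}
\begin{proof}
(i) If $J_\eta=K_\eta$, then $\rho_t(\G)\le J_\eta([0,t]\times\G)\le C\int_0^t\rho_{t'}(\G)\,\rd t'$.
By Gr\"onwall's lemma $K_\eta=0$, so $J_\eta=0$ and almost no path meets $\G$.
The converse is clear.
In a convex domain $d_a(x,x')\le|x-x'|$, and straight lines between interior points avoid $\G$.
This gives the second equivalence.

(ii) We may take the radius equal to $1$.
By \eqref{eq:snell}, a chord of a geodesic between interior points would subtend an angle $2\phi$ with $\cos\phi=1/\sqrt a$.
Its length $2\sin\phi$ would then exceed the length $2\phi/\sqrt a$ of the route along $\G$.
So each geodesic has at most one arc $[t_-,t_+]$.
When it has one, the numbers $s$, $t_-$, $1-t_+$ and $t_+-t_-$ are bounded below, by compactness of the supports and Lemma~\ref{lem:geo}(iii).

Since $\Ent$ is subadditive, we can split an optimal plan into finitely many parts and assume that all arcs contain a fixed neighbourhood of some time $t_0$.
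By Lemma~\ref{lem:plan}(ii), $\beta$ is a Lipschitz function of $\g_{t_0}$, and $\g_0$ is a Lipschitz function of $(t_-,\g_{t_0})$.
As $\rho_0$ has a bounded density, so does the law of $(t_-,\g_{t_0})$.
The same is true of $(t_+,\g_{t_0})$.
The entropy of the law of $\g_{t_0}$ is bounded below, so the chain rule gives $\iint J_\beta\log J_\beta<\infty$.
Finally, $\mathfrak a_\beta(t\in\text{arc})$ is the distribution function of $t_-$ before $t_0$ and the tail function of $t_+$ after $t_0$.
Hence $\int J_\beta\log(1/K_\beta)\,\rd t=2-2\log(2\theta bs)$ is bounded, and \eqref{eq:disint} is finite.

(iii) For $a>\pi^2/4$ every chord is longer than the route along $\G$.
So all paths stay on $\G$, and $J_\eta=0$.
The optimal coupling is unique because $\rho_0\ll\sigma$ \cite[Chapter 10]{V}, and $\X$ is half the mass of $K_\eta$.

(iv) We have $d_a(x,x')\ge|y(x)-y(x')|$, with equality only along radial lines, and the radial monotone rearrangement attains the resulting bound on $W_a$.
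So all optimal paths are radial, and $K_\eta=0$.
But $J_\eta\neq0$, since the boundary mass changes.
\end{proof}

For any $a>1$, take two small bumps inside a ball, close to two boundary points $z,z'$ with $d_a(z,z')<|z-z'|$.
By (i) and (ii) we have $0<\X<\infty$.
The classical expansion therefore fails by a finite amount even for smooth marginals supported away from the boundary.
This concerns displacements of order one during a time $\eps$.
It does not rule out a $W_a$-gradient flow description of the Fokker--Planck equation, which involves displacements of order $\eps$.

\end{document}
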